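\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\trdeg}{trdeg}
\newcommand{\Ol}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Der}{\mathcal{D}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\af}{\mathbb{A}}

\begin{document}

\title[Representability and generic kernels]{Representability over arbitrary extension fields and generic Fourier--Mukai kernels}
\author{Claude}
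\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F08, 18G80}
\keywords{representability, field extension, Fourier--Mukai functor, generic kernel}

\begin{abstract}
We determine all pairs consisting of a smooth projective variety $X$ over a field $k$ and an extension field $L$ for which every cohomological functor of finite type $D^b(X)\to\underline{\mathrm{mod}}_L$ is represented by an object of $D^b(X_L)$. Apart from points and curves of genus at most one, the condition is that $L/k$ be separable of transcendence degree at most two.

In spite of this bound, we prove that every exact functor $D^b(X)\to D^b(Y)$ between smooth projective varieties, of any dimensions, agrees with a Fourier--Mukai transform at the generic point of $Y$. One kernel works at all separable points of a dense open subset.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety over a field $k$, let $L$ be an extension field of $k$, and write $j:X_L\to X$ for the projection. A contravariant cohomological functor $H:D^b(X)\to\underline{\mathrm{mod}}_L$ is \emph{of finite type} if $\sum_n\dim_LH(C[n])<\infty$ for all $C$. It is \emph{representable} if $H\cong\Hom(j^*(-),E)$ for some $E\in D^b(X_L)$. Rizzardo \cite[Theorem 1.1]{R1} proved that finite type implies representable when $L/k$ is finitely generated and separable with $\trdeg_kL\le1$, or purely transcendental of degree $2$. Our first result gives the exact range of this implication.

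\begin{theorem}\label{main}
Let $X$ be a smooth projective variety over a field $k$, and let $L/k$ be any field extension. Every contravariant cohomological functor of finite type $D^b(X)\to\underline{\mathrm{mod}}_L$ is representable if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $\dim X=0$;
\item[(b)] $X$ is a curve of genus at most $1$, and the algebraic closure of $k$ in $L$ is separable over $k$;
\item[(c)] $L/k$ is separable and $\trdeg_kL\le2$.
\end{enumerate}
\end{theorem}

The question comes from exact functors $F:D^b(X)\to D^b(Y)$. Such a functor need not be a Fourier--Mukai transform $\Phi_A=p_{2*}(A\otimes p_1^*(-))$, see \cite{RVN,CO}. However, it gives a functor $C\mapsto H^0(i_\eta^*F(C^\vee))$ with values in $k(Y)$-vector spaces, where $i_\eta$ is the inclusion of the generic point. An object representing it is a kernel for $F$ at $\eta$. In this way Rizzardo \cite[Theorem 1.2]{R1} obtained a generic kernel when $\dim Y\le1$ or $Y$ is a rational surface. Theorem \ref{main} shows that this method stops at surfaces. The conclusion, on the other hand, holds in every dimension.

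\begin{theorem}\label{FM}
Let $X$ be a smooth projective variety and $Y$ a geometrically reduced projective variety over a field $k$. Let $F:D^b(X)\to D^b(Y)$ be an exact functor. There exist $A\in D^b(X\times Y)$ and a smooth dense open subset $Y^\circ\subset Y$ such that
$$i_y^*\circ F\cong i_y^*\circ\Phi_A$$
for every point $y\in Y^\circ$, closed or not, whose residue field is separable over $k$. In particular this holds at the generic point of $Y$.
\end{theorem}

This identifies the representable functors in any transcendence degree. It also shows that exact functors act algebraically on families of objects, whether or not they have a kernel.

\begin{corollary}\label{models}
Let $L/k$ be separable. A functor $H:D^b(X)\to\underline{\mathrm{mod}}_L$ is representable if and only if there are a projective variety $Y$ with $k(Y)\subset L$ and an exact functor $F:D^b(X)\to D^b(Y)$ such that $H(C)\cong H^0(i_\eta^*F(C^\vee))\otimes_{k(Y)}L$, naturally in $C$.
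\end{corollary}

\begin{corollary}\label{families}
Let $k$ be algebraically closed, and let $F:D^b(X')\to D^b(X)$ be an exact functor, with $X'$ and $X$ smooth projective. Let $S$ be a $k$-scheme of finite type and $Q$ a perfect complex on $X'\times S$. Then $S$ has a finite partition into smooth locally closed subvarieties $S_a$, with objects $A_a\in D^b(X\times S_a)$, such that $F(Q_s)\cong(A_a)_s$ for all $s\in S_a(k)$.
\end{corollary}

The closest earlier work after \cite{R1} is by Rizzardo and Van den Bergh \cite{RV}, whose base field is algebraically closed of characteristic zero. They show that an object of the derived category of $X$ with an $L$-action lifts to $X_L$ if $L$ has Hochschild dimension at most $2$. This gives case (c) for finitely generated $L$, and hence generic kernels for all surfaces $Y$. It does not reach, for example, the algebraic closure of $k(x,y)$, whose Hochschild dimension is larger \cite{Os}. Over their base field they also settle case (b), and for every $X$ outside (a) and (b) they find some $L$ of transcendence degree $3$ for which lifting fails. Our counterexamples use two of their ideas: an obstruction in $\HH^3$, and sheaves on $X_L$ with few $\Ol_X$-linear endomorphisms. For $Y$ of arbitrary dimension, Rizzardo \cite{R2} constructed the cohomology sheaves that a kernel would have to have.

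Theorem \ref{FM} is proved by a different method. We reduce to $Y=\pr^d$ and represent $F$ at each closed point separately. Exactness forces the resulting objects to vary algebraically along lines, and a theorem of Hartogs type assembles them into one family.

Throughout, varieties are integral, functors are $k$-linear, and operations on complexes are derived. We write $D(X)=D_{\mathrm{QCoh}}(X)$ and $D^b(X)=D^b_{\mathrm{Coh}}(X)$, and $k_s$ is a separable closure of $k$. The genus of a curve is that of a component over $k_s$. An extension is separable if its finitely generated subextensions are separably generated. Hochschild (co)homology is taken over $k$.

\section{The functor category}

Put $\T=D^b(X)$.

\begin{definition}
Let $\M_L$ be the category of contravariant functors from $\T$ to arbitrary $L$-vector spaces, that is, of right modules over $\T\otimes_kL$. For $E\in D(X_L)$ put $h_E=\Hom(j^*(-),E)\in\M_L$.
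\end{definition}

The functors $h_{j^*C}=\Hom(-,C)\otimes_kL$ are projective generators of $\M_L$. Forgetting the $L$-action on $h_E$ gives $h_{j_*E}\in\M_k$. The objects $j^*C$ are compact generators of $D(X_L)$, so $h$ reflects isomorphisms. Moreover $h_E$ is of finite type exactly when $E\in D^b(X_L)$; see the proofs of \cite[Theorem A.1]{BV} and \cite[Theorem 4.3]{R1}. The next lemma is well known, compare \cite{Kr}.

\begin{lemma}\label{injective}
Every injective object of $\M_L$ is of the form $h_J$. If $h_J$ is injective, then $\Hom(E,J)\to\Hom(h_E,h_J)$ is bijective for all $E\in D(X_L)$.
\end{lemma}

\begin{proof}
For $I$ injective, $E\mapsto\Hom(h_E,I)$ is cohomological and sends sums to products. By Brown representability it is represented by an object $J$. Taking $E=j^*C$ shows that the universal map $h_J\to I$ is invertible. Any isomorphism $h_{J'}\cong I$ then comes from a map $J'\to J$, which is an isomorphism.
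\end{proof}

\begin{definition}
Let $H\in\M_L$ be cohomological of finite type, and let $DH$ be the covariant functor $\Hom_L(H(-),L)$. We denote by $w(H)$ the flat dimension of $DH$ over $\T\otimes_kL$.
\end{definition}

The passage to $DH$ is the device used in \cite[Lemma 2.14]{CKN} and \cite{R1}.

\begin{lemma}\label{weak}
Let $H\in\M_L$ be cohomological of finite type.
\begin{enumerate}
\item $H$ is injective in $\M_k$, and has injective dimension $w(H)$ in $\M_L$.
\item $w(H\otimes_LL')=w(H)$ for every extension field $L'$ of $L$.
\item If $L/k$ is separable, then $w(H)\le\trdeg_kL$.
\end{enumerate}
\end{lemma}

\begin{proof}
A homological functor is a filtered colimit of representable ones \cite{Kr}, so $DH$ is flat over $\T$. Since $H=DDH$, part (1) follows from
\begin{align*}
\Hom_{\M_k}(W,H)&=\Hom_L(W\otimes_\T DH,L),\\
\Ext^n_{\M_L}(W,H)&=\Hom_L(\Tor_n^{\T\otimes L}(W,DH),L).
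\end{align*}

For (2), we have $\Tor_n^{\T\otimes L'}(W',DH\otimes_LL')=\Tor_n^{\T\otimes L}(W',DH)$ for $W'\in\M_{L'}$, and every $W\in\M_L$ is a summand of $W\otimes_LL'$.

For (3), let $W\in\M_L$. Then $W\otimes_\T DH$ is an $L$-bimodule, and
$$\Tor_n^{\T\otimes L}(W,DH)=\HH_n(L,W\otimes_\T DH).$$
Indeed, both sides are $\delta$-functors of $W$, by flatness of $DH$ over $\T$. They agree for $n=0$. They vanish for $n>0$ on sums of the $h_{j^*C}$, because $h_{j^*C}\otimes_\T DH=L\otimes_kDH(C)$ is a free bimodule.

The Hochschild complex shows that $\HH_n(L,-)$ is the filtered colimit of the functors $\HH_n(K,-)$, where $K$ runs through the finitely generated subextensions. Each $K\otimes_kK$ is a localization of a smooth $K$-algebra of dimension $\trdeg_kK$. Hence $\HH_n(K,-)=0$ for $n>\trdeg_kL$.
\end{proof}

The following argument is familiar from realizability problems, compare \cite{BKS}.

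\begin{proposition}\label{realize}
If $w(H)\le2$, then $H$ is representable.
\end{proposition}

\begin{proof}
By Lemmas \ref{injective} and \ref{weak} there is an injective resolution
$$0\to H\to h_{J_0}\to h_{J_1}\to h_{J_2}\to0,$$
induced by maps $J_0\to J_1\to J_2$ whose composite is zero. Let $Z$ be the fibre of $J_1\to J_2$. As $h_{J_1}\to h_{J_2}$ is surjective, its kernel is $h_Z$. The map $J_0\to J_1$ lifts to $Z$, and $h_{J_0}\to h_Z$ is surjective with kernel $H$. So the fibre $E$ of $J_0\to Z$ satisfies $h_E\cong H$. It lies in $D^b(X_L)$ because $H$ is of finite type.
\end{proof}

\begin{corollary}\label{closed}
The functor $E\mapsto h_E$ is an equivalence from $D^b(X_{k_s})$ to the category of cohomological functors of finite type in $\M_{k_s}$.
\end{corollary}

\begin{proof}
It is essentially surjective by Lemma \ref{weak}(3) and Proposition \ref{realize}. By Yoneda's lemma, $\Hom(E,E')=\Hom(h_E,h_{E'})$ when $E$ is a summand of some $j^*C$. Every $E$ is such a summand: it descends to an object $E_0$ over a finite separable extension of $k$, and then it is a summand of $E_0\otimes_kk_s$.
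\end{proof}

\section{A result on families of dg modules}

In this section $B=k\langle x_1,\dots,x_m\rangle$ is a \emph{finite cell} dg algebra. This means that it is free as a graded algebra on homogeneous generators, and that $dx_n$ lies in $B_{n-1}=k\langle x_1,\dots,x_{n-1}\rangle$ for each $n$. Let $V$ be a finite-dimensional graded $k$-vector space, with zero differential. For a commutative $k$-algebra $R$, a \emph{$B$-structure over $R$} is a dg algebra map $\rho:B\to\End_k(V)\otimes R$.

A \emph{marked module} is a dg $B\otimes k_s$-module $E$ with an isomorphism $V\otimes k_s\to H^*(E)$. We write $E\simeq E'$ if some isomorphism in $D(B\otimes k_s)$ respects the markings. A $B$-structure over $k_s$ is a marked module, marked by the identity. A \emph{coordinate line} is a line in $\af^d_{k_s}$ parallel to an axis; we call its coordinate $t$.

\begin{theorem}\label{hartogs}
Let $U\subset\af^d_k$ be a nonempty open set, and let a marked module $E_y$ be given for each $y\in U(k_s)$. Suppose that:
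\begin{enumerate}
\item[(i)] $E_{\sigma y}\simeq E_y\otimes_{k_s,\sigma}k_s$ for all $\sigma\in\mathrm{Gal}(k_s/k)$.
\item[(ii)] There is an integer $e$ with the following property. For each coordinate line $\ell$ meeting $U$ there are a dg $B\otimes k_s[t]$-module $M$, free of rank at most $e$ over $k_s[t]$, and a chain map $i:V\otimes k_s[t]\to M$. The matrices of $i$, $d_M$ and the $x_n$ have entries of degree at most $e$. For every $k_s$-point $y$ of $\ell\cap U$, the map $i_y$ induces a marking of $M_y$, and $M_y\simeq E_y$.
\end{enumerate}
Then there are a nonempty affine open set $U'\subset U$ and a $B$-structure $\rho$ over $\Ol(U')$ such that $\rho_y\simeq E_y$ for all $y\in U'(k_s)$.
\end{theorem}

We will construct $\rho$ one generator at a time. By Lemmas \ref{morphisms} and \ref{step}, the possible values of the next generator at a point $y$ form an affine space, described by linear equations. We will single out one value, show that it is a regular function of bounded degree on each coordinate line, and conclude with Lemma \ref{rational}.

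Let $K$ be a field containing $k$, and let $M,N$ be dg $B_n\otimes K$-modules. Write $\partial$ for the differential of $\Hom_K(M,N)$. Let $\Der_n(M,N)$ be the complex of graded $k$-linear derivations $g:B_n\to\Hom_K(M,N)$, with differential $g\mapsto\partial\circ g-(-1)^{|g|}g\circ d$. A derivation is freely determined by its values on $x_1,\dots,x_n$. In these coordinates the differential involves only the action of $B_{n-1}$. The complex has a finite filtration whose quotients are shifts of $\Hom_K(M,N)$, so it preserves quasi-isomorphisms in both variables.

\begin{lemma}\label{morphisms}
Let $f:M\to N$ be a $K$-linear chain map. Then $H^*(f)$ is induced by a morphism in $D(B_n\otimes K)$ if and only if some $g\in\Der_n(M,N)^{-1}$ satisfies
\begin{equation}\label{homotopy}
\partial g(b)+g(db)=bf-fb
\end{equation}
for $b=x_1,\dots,x_n$, or equivalently for all $b\in B_n$.
\end{lemma}

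\begin{proof}
Both sides of \eqref{homotopy} are derivations in $b$, which gives the last equivalence. Let $\Omega=\ker(B_n\otimes B_n\to B_n)$. This bimodule represents derivations, and is semifree on the elements $x_a\otimes1-1\otimes x_a$. The first two terms of the exact sequence
\begin{equation}\label{resolution}
0\to\Omega\otimes_{B_n}M\to B_n\otimes M\to M\to0
\end{equation}
are therefore semifree. We obtain a triangle
$$\RHom_{B_n\otimes K}(M,N)\to\Hom_K(M,N)\to\Der_n(M,N),$$
whose second map sends $f$ to the derivation $b\mapsto bf-fb$. Now take $H^0$.
\end{proof}

\begin{lemma}\label{step}
Let $M$ be a marked module, and let $\rho$ be a $B_{n-1}$-structure over $k_s$ with $\rho\simeq M|_{B_{n-1}}$. Put $z=dx_n$. Then $\rho(z)=0$, so each $c\in\End(V)^{|x_n|}\otimes k_s$ defines a $B_n$-structure $(\rho,c)$ with $x_n\mapsto c$. The set of those $c$ for which $(\rho,c)\simeq M|_{B_n}$ is a coset of the vector space
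$$W(\rho)=\{g(z):g\in Z^{-1}\Der_{n-1}(\rho,\rho)\}.$$
\end{lemma}

\begin{proof}
Choose a chain map $i:V\otimes k_s\to M$ inducing the marking, and a solution $g$ of \eqref{homotopy} on $B_{n-1}$ for $f=i$. We have $zi=\partial(x_ni)$. So the equation for $b=z$ reads
$$i\rho(z)=\partial(x_ni-g(z)).$$
As $i$ is injective on cohomology, $\rho(z)=0$, and $x_ni-g(z)$ is a cycle. Write this cycle as $ic_0+\partial u$. Setting $g(x_n)=u$ solves \eqref{homotopy} on $B_n$, so $(\rho,c_0)\simeq M|_{B_n}$. Finally, Lemma \ref{morphisms} with $f=1$ shows that $(\rho,c)\simeq(\rho,c_0)$ exactly when $c_0-c\in W(\rho)$.
\end{proof}

Induction on $n$ recovers the usual existence of minimal models: a dg $B\otimes k_s$-module with finite-dimensional cohomology is isomorphic in the derived category to one with zero differential.

The next lemma is an algebraic Hartogs theorem of a classical kind, compare \cite{Pa}.

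\begin{lemma}\label{rational}
Let $U\subset\af^d_{k_s}$ be a nonempty open set, $c:U(k_s)\to k_s$ a function and $e$ an integer. Suppose that, for every coordinate line $\ell$, the function $c$ is given at all $k_s$-points of $\ell\cap U$ by a quotient of polynomials of degree at most $e$ in $t$. Then $c$ agrees with a rational function on the $k_s$-points of a dense open subset of $U$.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Write points as $(a,t)\in\af^{d-1}\times\af^1$. Choose distinct $b_0,\dots,b_{2e}\in k_s$ such that the hyperplanes $t=b_r$ meet $U$. By induction there is a dense open $U_0\subset\af^{d-1}$ on which all the functions $c_r(a)=c(a,b_r)$ are defined and regular.

Consider the $2e+1$ equations $p(b_r)=c_rq(b_r)$, in the $2e+2$ coefficients of two polynomials $p,q$ of degree at most $e$ in $t$. They have a nonzero solution over $k_s(U_0)$. Shrink $U_0$ so that this solution is regular and nowhere zero. For $a\in U_0(k_s)$, write $c(a,t)=u(t)/v(t)$ as in the hypothesis. The polynomial $p(a,t)v(t)-q(a,t)u(t)$ has degree at most $2e$ and vanishes at every $b_r$, so it is zero. Hence $q\ne0$, and $c=p/q$ on the part of $U\cap(U_0\times\af^1)$ where $q$ does not vanish.
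\end{proof}

\begin{proof}[Proof of Theorem \ref{hartogs}]
Suppose inductively that $U$ is affine and that $\rho$ is a $B_{n-1}$-structure over $\Ol(U)$ with $\rho_y\simeq E_y|_{B_{n-1}}$ for all $y\in U(k_s)$. For $B_0=k$ there is nothing to construct. By Lemma \ref{step}, $\rho(dx_n)$ vanishes at all $k_s$-points, so it is zero.

The complex $\Der_n((\rho_y,c),(\rho_y,c))$ does not depend on $c$. Both it and $\Der_{n-1}(\rho_y,\rho_y)$ are fibres of bounded complexes of finite free $\Ol(U)$-modules. After shrinking $U$, we may therefore assume two things:
\begin{itemize}
\item the dimensions of the cohomology groups of $\Der_n((\rho_y,c),(\rho_y,c))$ are independent of $y$;
\item there is a $k$-subspace $W'\subset\End(V)^{|x_n|}$ such that $W'\otimes k_s$ is a complement of $W(\rho_y)$ for every $y$.
\end{itemize}
By Lemma \ref{step} there is a unique $c(y)\in W'\otimes k_s$ with $(\rho_y,c(y))\simeq E_y|_{B_n}$. Uniqueness and (i) give $c(\sigma y)=\sigma c(y)$.

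Fix a coordinate line $\ell$ meeting $U$, with $M$ and $i$ as in (ii). Consider the equations
\begin{equation}\label{system}
\begin{aligned}
\partial g(x_a)+g(dx_a)&=x_ai-i\rho(x_a)\qquad(a<n),\\
\partial g(x_n)+g(dx_n)+ic&=x_ni.
\end{aligned}
\end{equation}
The unknowns are the coordinates of $c$ in $W'$ and the entries of $g(x_1),\dots,g(x_n)$. Each $g(dx_a)$ is expanded by the Leibniz rule, which does not involve $c$. So this is a linear system with coefficients in $\Ol(\ell\cap U)$. Its size and the degrees of its coefficients are bounded independently of $\ell$, by (ii) and because the entries of $\rho$ are fixed rational functions on $\af^d$.

Let $y$ be a $k_s$-point of $\ell\cap U$. By Lemma \ref{morphisms} the system is solvable at $y$, and every solution has $c=c(y)$. It follows that the homogeneous system has solution space
$$Z^{-1}\Der_n((\rho_y,c(y)),M_y).$$
The terms of this bounded complex have dimensions independent of $y$. So do its cohomology groups, because $M_y|_{B_n}\simeq(\rho_y,c(y))$. The same is then true of its spaces of cycles. Thus \eqref{system} has the same rank at all $k_s$-points of $\ell\cap U$.

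Given such a point $y_0$, choose a minor of maximal size that is nonzero at $y_0$. Cramer's rule gives a solution at every point where this minor is nonzero. Hence the coordinates of $c(y)$ agree near $y_0$ with rational functions that are regular at $y_0$, of degree bounded independently of $\ell$. The functions obtained from different points $y_0$ coincide, since they agree at infinitely many points.

By Lemma \ref{rational}, $c$ is a regular function on a dense open subset. It is Galois equivariant, so it is defined over $k$. Intersecting the finitely many conjugates of the open subset, we may take that to be defined over $k$ too. Setting $\rho(x_n)=c$ completes the induction.
\end{proof}

Hypothesis (ii) will be supplied by cones of pencils of morphisms.

\begin{lemma}\label{pencil}
Let $N_0,N_1$ be finite-dimensional dg $B\otimes k_s$-modules, and let $\varphi,\psi:N_1\to N_0$ be morphisms in the derived category. There is a dg $B\otimes k_s[t]$-module structure on $M=(N_0\oplus N_1[1])\otimes_{k_s}k_s[t]$, containing $N_0\otimes_{k_s}k_s[t]$ as a dg submodule, such that the matrices of $d_M$ and of the $x_n$ have entries of degree at most $1$, and
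$$N_1\xrightarrow{\ \varphi-b\psi\ }N_0\longrightarrow M_b$$
extends to a distinguished triangle for every $b\in k_s$.
\end{lemma}

\begin{proof}
By \eqref{resolution}, $Q=\mathrm{Cone}(\Omega\otimes_BN_1\to B\otimes N_1)$ is a semifree resolution of $N_1$. It is a submodule of the acyclic module $Q'=\mathrm{Cone}(\mathrm{id}_{B\otimes N_1})$, with quotient $N_1[1]$. Represent $\varphi$ and $\psi$ by dg module maps $Q\to N_0$. Extend scalars to $k_s[t]$, and let $M$ be the pushout of $Q\subset Q'$ along $\varphi-t\psi$. Then $M_b$ is a cone of $\varphi-b\psi$. A splitting $Q'=Q\oplus N_1[1]$ of graded $k_s$-vector spaces gives the stated form of $M$, with $t$ entering only through $\varphi-t\psi$.
\end{proof}

\section{The range of representability}

We first treat the small varieties, and then construct counterexamples in all the remaining cases.

\begin{proposition}\label{tame}
In cases (a) and (b) of Theorem \ref{main}, every cohomological functor of finite type $H\in\M_L$ has $w(H)\le1$.
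\end{proposition}

\begin{proof}
By Lemmas \ref{injective} and \ref{weak}(1), $H=h_J$ for an object $J\in D(X)$ with an action of $L$. Its truncations and its cohomology sheaves $M_n$ inherit the action, so the $M_n$ are quasi-coherent sheaves on $X_L$. Since $\mathrm{QCoh}(X)$ is hereditary, the truncation triangles split in $D(X)$. Therefore $H$ has a filtration in $\M_L$ with quotients $h_{M_n[-n]}$. As $H$ is of finite type, the $M_n$ are coherent on $X_L$ and almost all zero.

Let $L_s\supset k_s$ be a separable closure of $L$. By Lemma \ref{weak}(2), it suffices to show that $w(h_M)\le1$ for each indecomposable coherent sheaf $M$ on $X_{L_s}$. By Lemma \ref{weak}(2) and (3), it is enough to descend $M$ to a subfield $K\subset L_s$ that is separable over $k$ with $\trdeg_kK\le1$.

The sheaf $M$ lives on $Z_{L_s}$ for a component $Z$ of $X_{k_s}$. This $Z$ is a point, a projective line or an elliptic curve. If $Z$ is a point, or if $M$ is a line bundle on a projective line, take $K=k_s$. On a projective line every other indecomposable sheaf is torsion. On an elliptic curve, the Fourier--Mukai equivalence of \cite{Mu} and the twist by the origin are defined over $k_s$, and they generate $\mathrm{SL}_2(\mathbb Z)$ acting on rank and degree. So an autoequivalence defined over $k_s$ takes $M$ to an indecomposable object of rank zero, which is a shift of a torsion sheaf. We are reduced to case (b) and $M=\Ol_{rz}$, for a closed point $z\in Z_{L_s}$ and some $r\ge1$.

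The residue field of $z$ is purely inseparable over $L_s$, say of degree $q$. Let $Z\to Z^{(q)}$ be the relative Frobenius of degree $q$, or the identity if $q=1$. The image $z'$ of $z$ is an $L_s$-rational point. Its inverse image is a divisor of degree $q$ containing $z$, so it equals $z$. Thus $M$ is defined over the residue field $K$ of the point of $Z^{(q)}$ below $z'$.

If that point is generic, $K$ is the function field of a smooth curve over $k_s$, as required. Otherwise $K$ is algebraic over $k$. For $\alpha\in K$, the minimal polynomial of $\alpha$ over $L$ is separable, and its coefficients are algebraic over $k$. By (b) they are separable over $k$, and hence so is $\alpha$.
\end{proof}

\begin{lemma}\label{hh3}
Let $K/k$ be a finitely generated extension that is not separable, or that has transcendence degree at least $3$. Then $\HH^3(K,K)\ne0$.
\end{lemma}

\begin{proof}
Let $S$ be the localization of $K\otimes_kK$ at the kernel of multiplication. It is a noetherian local ring of dimension at most $\trdeg_kK$ and embedding dimension $\dim_K\Omega_{K/k}$. If $\HH^3(K,K)=\Ext^3_S(K,K)$ vanishes, then $S$ is regular of dimension at most $2$. Thus $\dim_K\Omega_{K/k}\le\min(2,\trdeg_kK)$. But $\dim_K\Omega_{K/k}\ge\trdeg_kK$, with equality only if $K/k$ is separable.
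\end{proof}

We recall the obstruction class, see \cite{BM,BKS,RV}. Let $\E$ be a dg algebra with a $k$-algebra map $K\to H^0\E$. Choose a $k$-linear lift $f:K\to Z^0\E$ and a bilinear map $g$ with $dg(a,b)=f(a)f(b)-f(ab)$. The cycles
$$f(a)g(b,c)-g(ab,c)+g(a,bc)-g(a,b)f(c)$$
define a class $o(\E)\in\HH^3(K,H^{-1}\E)$. It is independent of the choices and natural in $\E$.

For $J\in D(X)$ with a $K$-action, apply this to the endomorphisms of a homotopically injective resolution. We get a class
$$o(J)\in\HH^3(K,\Hom(J,J[-1])),$$
compatible with equivariant isomorphisms and direct sums. If $J$ and its action come from a dg $\E\otimes\Ol_X$-module, then $o(J)$ is the image of $o(\E)$. Indeed, one can resolve over $\E\otimes\Ol_X$, and the resolution stays homotopically injective over $\Ol_X$ because $\E\otimes_k-$ is exact. Taking $\E=K\subset L$ gives $o(j_*E)=0$ for all $E\in D(X_L)$.

\begin{lemma}\label{obstruction}
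Let $K=k(a_1,\dots,a_n)\subset L$ satisfy $\HH^3(K,K)\ne0$. Let $R=k\langle x_1,\dots,x_n\rangle$ be the ungraded free algebra, mapping to $K$ by $x_i\mapsto a_i$. Suppose that $N$ is a quasi-coherent sheaf on $X$ with a left $R$-action, flat over $R$, such that $M=K\otimes_RN$ is coherent on $X_K$ and $K\to\End_X(M)$ is a split monomorphism of $K$-bimodules. Then some cohomological functor of finite type in $\M_L$ is not representable.
\end{lemma}

\begin{proof}
Embed $K$ in an injective bimodule $I$. Choose a nonzero class in $\HH^2(K,I/K)\cong\HH^3(K,K)$, and let $\E^0$ be the corresponding square-zero extension of $K$ by $I/K$. With $\E^{-1}=I$ and the differential $I\to I/K\subset\E^0$, we get a dg algebra $\E$. It has $H^0\E=H^{-1}\E=K$, and $o(\E)$ is the chosen class.

Since $R$ is free, $R\to K$ lifts to $R\to\E^0$. Put $J=\E\otimes_RN$. This object of $D(X)$ has an action of $K=H^0\E$. By flatness its cohomology sheaves are $M$ in degrees $-1$ and $0$. Hence $H=h_J$ is a cohomological functor of finite type with values in $K$-vector spaces. Moreover $\Hom(J,J[-1])=\End_X(M)$, and the map from $H^{-1}\E$ to this group is the given split monomorphism. So $o(J)\ne0$.

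Suppose that $H\otimes_KL\cong h_E$ with $E\in D^b(X_L)$. Then $h_J$ is a $K$-linear direct summand of $h_{j_*E}$. Both functors are injective in $\M_k$ by Lemma \ref{weak}(1). By Lemma \ref{injective}, $J$ is a $K$-equivariant direct summand of $j_*E$. This contradicts $o(j_*E)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In cases (a), (b) and (c) we have $w(H)\le2$, by Proposition \ref{tame} and Lemma \ref{weak}(3). So Proposition \ref{realize} applies. Assume now that none of the three conditions holds. We construct the data of Lemma \ref{obstruction}.

Suppose first that $X$ is a curve of genus at most $1$. Then $L$ contains an element $a_1$ that is algebraic and not separable over $k$, and Lemma \ref{hh3} applies to $K=k(a_1)$. Choose a finite map $\pi:X\to\pr^1$. Let $N$ be the direct image of the structure sheaf of $\pi^{-1}(\af^1)$, which is flat over $R=k[x_1]$. Then $M$ is the structure sheaf of the fibre over the closed point $\Spec K\subset\af^1$. So $\End_X(M)$ is a nonzero commutative $K$-algebra, and any $K$-linear retraction onto $K$ is a bimodule map.

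In the remaining cases $\dim X\ge2$, or $X$ is a curve of genus at least $2$. Since (c) fails, $L$ has a subfield $K=k(a_1,\dots,a_n)$ as in Lemma \ref{hh3}. The scheme $X_{k_s}$ contains a smooth connected projective curve $Z$ of genus at least $2$. If $\dim X\ge2$, this follows from Bertini's theorem and adjunction, applied to hypersurface sections of large degree. Choose pairwise non-isomorphic line bundles $S,S',S_0,\dots,S_n$ of degree zero on $Z$. Descend the curve and the bundles to a finite separable extension $k'$ of $k$, keeping their names.

There are no nonzero maps between two different bundles in this list. By Riemann--Roch there are nonzero classes $e_i\in\Ext^1_Z(S_i,S)$ and $e_i'\in\Ext^1_Z(S_i,S')$. Put $x_0=1$ and $a_0=1$. Let
$$0\to R\otimes_k(S\oplus S')\to N\to\bigoplus_{i=0}^nR\otimes_kS_i\to0$$
be the extension of $R\otimes_k\Ol_Z$-modules with components $(1\otimes e_i,\ x_i\otimes e_i')$. It splits over affine open sets, so $N$ is flat over $R$. The sheaf $M=K\otimes_RN$ is the analogous extension with $K$ and $a_i$ in place of $R$ and $x_i$. We view $N$ and $M$ on $X$ through the finite map $Z\to X$; then $M$ is coherent on $X_K$.

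Put $K'=K\otimes_kk'$. By the vanishing of maps between the line bundles, an $\Ol_Z$-linear endomorphism of $M$ preserves the subsheaf, and is determined by its effect on the subsheaf and the quotient. It therefore amounts to elements $u,u',u_0,\dots,u_n$ of $\End_{k'}(K')$ compatible with the extension class. Compatibility means
$$u=u_i,\qquad u'a_i=a_iu_i\qquad(0\le i\le n).$$
As $a_0=1$, all these maps are equal, and they commute with every $a_i$. So they are $K'$-linear, and $\End_Z(M)=K'$.

The separability idempotent of $k'/k$ gives a $K$-bimodule retraction of $\End_X(M)$ onto its $k'$-linear part, which is $\End_Z(M)$. Composing it with a $K$-linear retraction $K'\to K$ gives the splitting required in Lemma \ref{obstruction}.
\end{proof}

\section{A generic kernel for every exact functor}

We use the following theorem of To\"en and Vaqui\'e \cite[Proposition 2.2, Corollary 2.13, Lemma 3.27]{TV}. For $X$ smooth and proper, there is a compact generator $G$ giving a dg equivalence $\RHom(G,-):D(X)\to D(\Lambda)$, where $\Lambda$ is a smooth and proper dg algebra that is a retract of a finite cell dg algebra $B$. Fix such a retraction $\Lambda\to B\to\Lambda$.

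For each commutative $k$-algebra $R$ we then have $D(X_R)\cong D(\Lambda\otimes R)$, compatibly with base change. Since $\Lambda$ is smooth, modules that are perfect over $R$ correspond to perfect complexes. We regard objects of $D(X_R)$ as $B\otimes R$-modules through $B\to\Lambda$. Restriction along $\Lambda\to B$ recovers the original object.

Let $Z$ be a smooth variety and $P:\T\to D^b(Z)$ a contravariant exact functor. For a point $z$ of $Z$ with values in a field, put $P_z=H^0\circ z^*\circ P$. This is a cohomological functor of finite type. If $P(C)=\Phi_A(C^\vee)$, then $P_z=h_{A_z}$ by base change.

\begin{lemma}\label{generize}
Let $P,Q:\T\to D^b(Z)$ be contravariant exact functors. Suppose that the cohomology sheaves of $P(G)$ and $Q(G)$ are locally free, and let $\mu:\mathcal H^*Q(G)\to\mathcal H^*P(G)$ be an isomorphism. Assume that for each $z\in Z(k_s)$ there is a morphism $Q_z\to P_z$ given by $\mu$ on the shifts of $G$. Then $Q_y\cong P_y$ for every point $y\in Z$ with $k(y)/k$ separable.
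\end{lemma}

\begin{proof}
Choose bases of all the spaces $Q_y(C)$ and $P_y(C)$. A morphism $Q_y\to P_y$ given by $\mu$ on the shifts of $G$ is a family of matrices satisfying a system of linear equations over $k(y)$. Each equation has finitely many terms. Such a system is solvable unless some finite linear combination of its equations reads $0=1$.

Suppose there were such a combination. It involves finitely many objects and morphisms of $\T$. On a dense open subset of the reduced closure of $y$, the restrictions of the corresponding complexes $P(C)$ and $Q(C)$ have free cohomology sheaves with the chosen bases, and all the coefficients involved are regular. This open subset has a $k_s$-point $z$, because $k(y)/k$ is separable. The equations specialize to the corresponding equations at $z$, which are solvable by hypothesis. This is a contradiction.

So the morphism exists. The objects $C$ such that it is invertible on all shifts of $C$ form a thick subcategory containing $G$, which is all of $\T$.
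\end{proof}

\begin{proof}[Proof of Theorem \ref{FM}]
Put $P(C)=F(C^\vee)$. An exact functor to the derived category of a field is determined by its composite with $H^0$. It therefore suffices to find $A$ and $Y^\circ$ with $P_y\cong h_{A_y}$ at the points in question.

Let $d=\dim Y$, and choose a finite, generically \'etale morphism $\pi:Y\to\pr^d$. It exists by Noether normalization in characteristic zero, and by \cite[Theorem 1]{Ke} for any geometrically reduced projective variety in positive characteristic. Put $\bar P=\pi_*P$.

\smallskip
\emph{Step 1: the objects at closed points.} We may tensor $F$ with a power of $\pi^*\Ol(1)$. So we may assume that the cohomology sheaves of $\bar P(G)$ are globally generated and have no higher cohomology. There are then a graded subspace $V\subset H^*(\pr^d,\bar P(G))$ and a nonempty open set $U\subset\af^d\subset\pr^d$ such that $V\otimes\Ol\to\bar P(G)$ is an isomorphism over $U$.

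For $y\in U(k_s)$, Corollary \ref{closed} gives $E_y\in D^b(X_{k_s})$ with $h_{E_y}\cong\bar P_y$. As a $B\otimes k_s$-module, $E_y$ has cohomology $H^*(y^*\bar P(G))=V\otimes k_s$, so it is marked. There is a canonical isomorphism $\bar P_{\sigma y}\cong\bar P_y\otimes_{k_s,\sigma}k_s$ compatible with $V$. By Corollary \ref{closed} it gives hypothesis (i) of Theorem \ref{hartogs}.

\smallskip
\emph{Step 2: their variation along lines.} Let $\ell$ be a coordinate line meeting $U$, with closure $\bar\ell\cong\pr^1_{k_s}$. For $r=0,1$, let $N_r\in D^b(X_{k_s})$ represent the functor
$$C\longmapsto H^0\bigl(\bar\ell,\ \bar P(C)|_{\bar\ell}\otimes\Ol(-r)\bigr).$$
By Corollary \ref{closed}, the sections $t$ and $1$ of $\Ol_{\bar\ell}(1)$ induce morphisms $\varphi,\psi:N_1\to N_0$. Let $y$ be a $k_s$-point of $\ell\cap U$, with coordinate $b$. The exact sequence
$$0\to\Ol_{\bar\ell}(-1)\xrightarrow{\ t-b\ }\Ol_{\bar\ell}\to\Ol_y\to0$$
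gives in the same way morphisms
$$N_1\xrightarrow{\ \varphi-b\psi\ }N_0\longrightarrow E_y$$
whose composite is zero.

Now regard these objects as $B\otimes k_s$-modules. The induced maps on their cohomology belong to the long exact sequence obtained from $\bar P(G)|_{\bar\ell}$. Restriction to $\bar\ell$ gives a map $i:V\otimes k_s\to H^*(N_0)$, independent of $y$, whose composite with $H^*(N_0)\to H^*(E_y)$ is the marking. So this last map is surjective, and
$$0\to H^*(N_1)\to H^*(N_0)\to H^*(E_y)\to0$$
is exact. Consequently $N_0\to E_y$ extends to an isomorphism $\mathrm{Cone}(\varphi-b\psi)\to E_y$.

The object $\bar P(G)$ is built from line bundles on $\pr^d$ by finitely many shifts and cones. Hence $\dim H^*(N_r)$ is bounded independently of $\ell$. Replace $N_0$ and $N_1$ by modules with zero differential, and let $M$ be given by Lemma \ref{pencil}. Together with the constant map $i$, it satisfies hypothesis (ii).

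By Theorem \ref{hartogs}, after shrinking $U$ there is a $B$-structure $\rho$ over $\Ol(U)$ with $\rho_y\simeq E_y$ for all $y\in U(k_s)$. Its restriction to $\Lambda$ is an object $\bar A\in D^b(X\times U)$. For every $y\in U(k_s)$ we get an isomorphism $h_{\bar A_y}\cong\bar P_y$ which is the identity of $V\otimes k_s$ on the shifts of $G$.

\smallskip
\emph{Step 3: from $\pr^d$ to $Y$.} Shrink $U$ so that $Y^\circ=\pi^{-1}(U)$ is \'etale over it. Over $Y^\circ$ put $P'=\pi^*\pi_*P$ and $A'=(1\times\pi)^*\bar A$. The diagonal is open and closed in $Y^\circ\times_UY^\circ$, so $P|_{Y^\circ}$ is the image of a natural idempotent $\epsilon$ of $P'$. Let $\epsilon_G$ be its action on $\mathcal H^*P'(G)=V\otimes\Ol_{Y^\circ}$.

For $y\in Y^\circ(k_s)$ we have $P'_y=\bar P_{\pi(y)}$. By Corollary \ref{closed}, the value of $\epsilon_G$ at $y$ is induced by an endomorphism of $E_{\pi(y)}\simeq\rho_{\pi(y)}$. Thus the finite linear system \eqref{homotopy}, with both modules equal to $\pi^*\rho$ and with $f=\epsilon_G$, is solvable at every $k_s$-point of $Y^\circ$. These points are dense, so it is solvable over $L=k(Y)$. By Lemma \ref{morphisms} and restriction to $\Lambda$, some endomorphism $u$ of $A'_\eta\in D^b(X_L)$ induces $\epsilon_G$.

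Idempotents lift along the surjection $L[u]\to L[\epsilon_G]$ of finite-dimensional commutative algebras. So we may assume that $u$ is idempotent. It splits in $D^b(X_L)$. Extend its image to an object $A\in D^b(X\times Y)$. After shrinking $Y^\circ$, the inclusion $A_\eta\to A'_\eta$ extends to a morphism $A\to A'$ over $X\times Y^\circ$. The composite
$$\mu:\ \mathcal H^*\Phi_A(G^\vee)\to\mathcal H^*\Phi_{A'}(G^\vee)=\mathcal H^*P'(G)\to\mathcal H^*P(G)$$
is invertible at $\eta$. Shrinking once more, we may assume that it is an isomorphism of locally free sheaves on $Y^\circ$. For each $y\in Y^\circ(k_s)$, the composite
$$h_{A_y}\to h_{A'_y}\cong P'_y\to P_y$$
is given by $\mu$ on the shifts of $G$. Lemma \ref{generize} finishes the proof.
\end{proof}

The isomorphisms in Theorem \ref{FM} are obtained point by point. We do not claim that they come from an isomorphism of functors over $Y^\circ$.

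\begin{proof}[Proof of Corollary \ref{models}]
Any variety $Y$ with $k(Y)\subset L$ is geometrically reduced. Given $F$, take $A$ as in Theorem \ref{FM}; then $A_\eta\otimes_{k(Y)}L$ represents $H$. Conversely, an object representing $H$ descends to a finitely generated subextension $K$. Choose a projective variety $Y$ with $k(Y)=K$, extend the object to $A\in D^b(X\times Y)$, and put $F=\Phi_A$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{families}]
By noetherian induction it suffices to find a family over a nonempty open subset of $S$, and we may assume that $S$ is a smooth affine variety. Let $Y$ be a projective closure of $S$, and extend $Q$ to $D^b(X'\times Y)$. The functor $F$ has an exact left adjoint $F'$, by \cite[Theorem 1.1]{BV}. Put $P(C)=\Phi_Q(F'(C)^\vee)$. For $s\in S(k)$ we have
$$P_s(C)=\Hom(F'(C),Q_s)=\Hom(C,F(Q_s)).$$
Theorem \ref{FM}, applied to $C\mapsto P(C^\vee)$, gives $A$ with $h_{A_s}\cong P_s$ for all $s$ in a dense open subset. By Yoneda's lemma, $A_s\cong F(Q_s)$ there.
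\end{proof}

\end{document}
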